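\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Mixed pentagons and semiregularity]{Mixed pentagons and semiregularity in models of Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{{\sf PA}}
\def\pas{\pa^*}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\KK{{\mathcal K}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\pent{{\mathbf N}_5}
\def\pend{\prec_{\sf end}}
\def\pcf{\prec_{\sf cf}}
\def\pmix{\prec_{\sf mix}}
\def\into{\longrightarrow}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\begin{abstract}
Schmerl showed that the pentagon $\pent$ is never the interstructure lattice of a mixed (neither end nor cofinal) elementary extension of a model of $\pa$, although every countable, recursively saturated model can be expanded to a model of $\pas$ that does have such an extension. We sharpen both theorems. The first follows from a modular law that holds in every interstructure lattice with fewer than $2^{\aleph_0}$ elements, and this bound is best possible. As for the second, a countable model has such an expansion if and only if it fails to be semiregular in some elementary end extension.
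\end{abstract}

\maketitle

Models of Peano Arithmetic ($\pa$) are named by script letters and their universes by the matching roman letters. The relation $\prec$ of elementary substructure includes equality. We use $\pend$ for end extensions and $\pcf$ for cofinal ones. An elementary extension of neither kind is {\bf mixed}, which is indicated by $\pmix$.

The models $\KK$ with $\MM\prec\KK\prec\NN$ form the {\em interstructure lattice} $\Lt(\NN/\MM)$, in which meets are intersections and joins are generated by unions. By Gaifman's Splitting Theorem, each such $\KK$ has a {\em rank} $\rho(\KK)$, determined by $\KK\pcf\rho(\KK)\pend\NN$.

Cofinal extensions place no restriction on a finite interstructure lattice: Abdul-Quader \cite{aq} has recently realized every finite lattice by a cofinal extension of any given countable, nonstandard model. Other extensions do, since a finite interstructure lattice satisfies the following two conditions \cite[Props.~4.2.7 and~4.2.12]{ks}.
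\begin{itemize}
\item {\em Blass Condition}: if $\rho(x)=\rho(y)$, then $\rho(x\wedge y)=\rho(x)$.
\item {\em Gaifman Condition}: if $\rho(z)=z$ and $x<y<x\vee z$, then $x\wedge z\neq y\wedge z$.
\end{itemize}
The pentagon $\pent$ consists of a chain $0<a<b<1$ and a common complement $c$ of $a$ and $b$. Wilkie \cite{wil} realized it by an end extension of any given countable model. Neither condition forbids a mixed realization, but Schmerl \cite[Th.~3]{pent} found that there is none.

\bigskip

{\sc Theorem 1} (Schmerl): {\em No mixed extension of a model of $\pa$ has interstructure lattice $\pent$.}

\bigskip

This depends on the language being finite. Let $\pas$ be $\pa$ with new unary predicates $U_0,U_1,U_2,\ldots$ and with induction for all formulas of the larger language. Starred letters denote models of $\pas$, and removing the star gives the reduct. The next result is \cite[Th.~4]{pent}.

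\bigskip

{\sc Theorem 2} (Schmerl): {\em If $\MM$ is countable and recursively saturated, then $\Lt(\NN^*/\MM^*)\cong\pent$ for some expansion $\MM^*$ of $\MM$ and some $\NN^*\succ_{\sf mix}\MM^*$.}

\bigskip

Theorem~1 restricts a larger lattice only when a pentagon makes up a whole interval of it, which is how it is used in \cite[Th.~8]{aq}. Our first main result applies to pentagons that are merely sublattices.

\bigskip

{\sc Theorem 3}: {\em Suppose that $\KK\prec\NN\models\pa$ and that
\begin{equation}\tag{$*$}
\MM\pcf\cA\prec\cB\pend\NN,\qquad \cB\wedge\KK=\MM,\qquad \cA\vee\KK=\NN .
\end{equation}
If $\cA\neq\cB$, then
\begin{itemize}
\item[(1)] ${\mathcal P}(\omega)$ embeds into $\Lt(\cB/\cA)$ as a partially ordered set;
\item[(2)] every finite lattice embeds into $\Lt(\cB/\cA)$ as a lattice.
\end{itemize}}

\bigskip

This gives a condition to set beside those of Blass and Gaifman.

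\bigskip

{\sc Corollary 4}: {\em Suppose that $\Lt(\NN/\MM)$ has fewer than $2^{\aleph_0}$ elements, or that some finite lattice does not embed into it. If $x,y,z\in\Lt(\NN/\MM)$, $\rho(z)=z$ and $x\leq\rho(y\wedge z)$, then}
$$(x\vee y)\wedge z=x\vee(y\wedge z).$$

\bigskip

The cardinality bound is optimal, as will be seen at the end of the paper. Theorem~1 is a special case of the following consequence, in which ranks are not mentioned.

\bigskip

{\sc Corollary 5}: {\em Suppose that $\MM\pmix\NN$, that $\Lt(\NN/\MM)$ is finite, and that its Hasse diagram becomes disconnected when $\MM$ and $\NN$ are deleted. Then it is the four-element Boolean lattice.}

\bigskip

Our second main result determines exactly which countable models satisfy the conclusion of Theorem~2. Following Kirby and Paris \cite{kp}, a model $\MM$ is {\em semiregular} in an end extension $\KK$ if $Y\cap M$ is bounded in $M$ whenever $Y$ is a $\KK$-finite set whose cardinality, computed in $\KK$, belongs to $M$.

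\bigskip

{\sc Theorem 6}: {\em For a countable $\MM$, the following are equivalent.
\begin{itemize}
\item[(1)] $\Lt(\NN^*/\MM^*)\cong\pent$ for some expansion $\MM^*$ of $\MM$ and some $\NN^*\succ_{\sf mix}\MM^*$.
\item[(2)] $\MM$ has an elementary end extension in which it is not semiregular.
\end{itemize}}

\bigskip

Condition (2) holds for every nonstandard model with the $\omega$-{\em property}, that is, with a cofinal $\omega$-sequence coded in an elementary end extension. These models include the countable, recursively saturated ones \cite{kos}. They also include many others, since every countable, nonstandard model that is not recursively saturated has a countable cofinal extension that has the $\omega$-property and is still not recursively saturated \cite[Th.~2.8]{aut}. On the other hand, (2) fails for every finitely generated model (Corollary~1.4). On the way to Theorem~6 we also characterize, in Theorem~4.2, the countable models of $\pas$ that have a mixed extension with lattice $\pent$.

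Unexplained terminology is that of \cite{ks}. Section~1 connects $(*)$ with semiregularity. Section~2, which is mostly combinatorial, shows that an extension as in Theorem~6(2) can be chosen to have a partition property. Theorem~3 and its corollaries are proved in Section~3, which does not depend on Section~2, and Theorem~6 is proved in Section~4.

\section{Ladders}

We identify $\KK$-finite sets and functions with their codes, in such a way that subsets of $[0,s)$ have codes below $2^s$. The internal cardinality of $Y$ is $|Y|$. Definable objects keep their names in elementary extensions. Skolem terms have no parameters, and $g^{(k)}$ is the $k$-th iterate of $g$. If $\MM\pend\KK$, then a $\KK$-definable set that is bounded by an element of $M$ is $\MM$-finite. If also $\MM\neq\KK$, then by {\em overspill} a $\KK$-definable set that includes $M$ includes $[0,d]$ for some $d>M$. Expanding a model to a model of $\pas$ adds no new bounded definable sets.

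\bigskip

{\sc Definition 1.1}: Let $\MM\pend\KK$. A {\bf ladder} of this extension is a $\KK$-finite set $Y$ such that $|Y|\in M$ and $Y\cap M$ is unbounded in $M$.

\bigskip

Thus, $\MM$ is semiregular in $\KK$ iff there is no ladder. If $Y$ is a ladder and $d>M$, then the largest element of $Y$ below $d$ is not in $M$. If $\KK\neq\MM$, then a $\KK$-finite $Y$ with $|Y|\in M$ is a ladder iff it meets every interval $(p,d)$ with $p\in M$ and $d\in K\setminus M$. For, if $p\in M$ bounds $Y\cap M$, then the next element of $Y$ after $p$, if there is one, is not in $M$.

\bigskip

{\sc Lemma 1.2}: {\em Suppose that $(*)$ holds for models of $\pa$, or for models of $\pas$, and that $b\in B\setminus A$. Then $b>M$, and $\KK$ is an end extension of $\MM$ that has a ladder.}

\bigskip

{\it Proof}. Since $\cB\pend\NN$ and $B\cap K=M$, every element of $K\setminus M$ lies above $B$. In particular, $\MM\pend\KK$. Also $\KK\neq\MM$, as otherwise $\cA=\NN$.

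Write $b=t(a,c)$, where $t$ is a Skolem term, $a\in A$ and $c\in K$, and let $a<n\in M$. For $p\in M$, the function $i\mapsto\min(t(i,c),p)$ on $[0,n)$ is $\MM$-finite, so $\min(b,p)\in A$. Hence $b>M$. The $\KK$-finite set $Y=\{t(i,c):i<n\}$ has at most $n$ elements. In $\NN$ it contains $b$, which lies in every interval $(p,d)$ with $p\in M$ and $d\in K\setminus M$. By elementarity, $Y$ is a ladder. \qed

\bigskip

The next lemma is where a finite language matters. Bounding quantifiers by the terms of a coded sequence is also the device behind Schmerl's proof of Theorem~1. The conclusion is a form of the loftiness of Kaufmann and Schmerl \cite{kas}; compare the fact that tall models with the $\omega$-property are uniformly $\omega$-lofty (see \cite{kos} and \cite[Lemma~2.2]{aut}).

\bigskip

{\sc Lemma 1.3}: {\em Suppose that the extension $\MM\pend\KK$ has a ladder. Then there are $e\in M$ and a $\KK$-definable $W:[0,e)\times K\into K$ such that for every Skolem term $t(x)$ there is $u<e$ for which
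$$W(u,x)=t(x)\quad\mbox{for all }x\in M.$$
The same holds for models of full induction in a language with finitely many additional predicates.}

\bigskip

{\it Proof}. Let $S$ be a ladder. For a prenex formula $\varphi(\bar x)$ with $m$ quantifiers and a sequence $\bar d=d_1,d_2,\ldots$ of length at least $m$, let $\varphi^{\bar d}$ result from bounding the $i$-th quantifier by $d_i$. We claim that, for standard $\varphi$, there are $d_1,\ldots,d_m\in S$ such that $\KK\models\varphi(\bar x)\leftrightarrow\varphi^{\bar d}(\bar x)$ for all $\bar x\in M$.

This is trivial for $m=0$. Let $\varphi$ be ${\sf Q}z\,\psi(\bar x,z)$, and suppose that $d_2,\ldots,d_m$ work for $\psi$. By overspill, $\psi$ is equivalent to its bounded version for all $\bar x,z<d_1$, where $d_1>M$. We can take $d_1\in S$. For $\bar x\in M$, bounding ${\sf Q}z$ by $d_1$ does not change the truth value of $\varphi(\bar x)$, because $\MM\prec\KK$. This proves the claim.

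The number $n=|S|$ is nonstandard. Let $e=n^{n+1}$. Working in $\KK$, index by the numbers $u<e$ the pairs $(\varphi,\bar d)$ in which $\varphi<n$ and $\bar d\in S^n$. If $u$ indexes $(\varphi,\bar d)$ and $\varphi$ codes a prenex formula $\varphi(x,y)$, let $W(u,x)$ be the least $y$ for which $\varphi^{\bar d}(x,y)$ is true according to the truth definition for bounded formulas. Let $W(u,x)=0$ whenever this gives no value. Now apply the claim to a formula defining $t(x)=y$. \qed

\bigskip

{\sc Corollary 1.4}: {\em A model of $\pa$ that is generated by a bounded subset is semiregular in each of its elementary end extensions.}

\bigskip

{\it Proof}. Let $\MM$ be such a model, and suppose that some $\KK\succ_{\sf end}\MM$ has a ladder. Then $\MM$ is nonstandard, so some $p\in M$ bounds the codes of all finite tuples of generators. Hence $\{W(u,x):u<e,\ x<p\}$ includes $M$. But this $\KK$-finite set has at most $ep$ elements, and $[0,ep]\subseteq M$. \qed

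\section{Selective Extensions}

{\sc Definition 2.1}: An extension $\MM\pend\KK$ is {\bf selective} if it has a ladder and, for every ladder $Y$ and every $\KK$-finite function $f$ on $Y$, there is a ladder $Y'\subseteq Y$ on which $f$ is constant or one-to-one.

\bigskip

The goal of this section is the following theorem.

\bigskip

{\sc Theorem 2.2}: {\em If a countable $\MM$ has an elementary end extension with a ladder, then it has a countable selective one.}

\bigskip

The plan is to thicken a ladder nonstandardly many times. We then construct a type over $\MM$ in $\omega$ steps, giving up one thickening for each function that has to be dealt with.

The following definitions are made within $\pa$. A {\em pattern} is a finite set of nonempty closed intervals, not necessarily disjoint. A set {\em hits} a pattern if it meets each of its intervals. If $Q$ is a pattern and $\Pi$ is a definable set of patterns, then $Q\into\Pi$ means: whenever a finite $Y$ hits $Q$ and $f$ is a function on $Y$, there is a subset of $Y$ that hits a member of $\Pi$ and on which $f$ is constant or one-to-one. A {\em gauge} is a Skolem term $g$ such that $g(x)\geq x$ for all $x$. For a finite set $X$, let $X^g$ be the pattern $\{[x,g(x)]:x\in X\}$.

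\bigskip

{\sc Lemma 2.3}: {\em Let $\langle\Pi_\tau:\tau\in K\rangle$ be a family of sets of patterns that is definable in $\KK$ without parameters, and let $g$ be a gauge. There is a gauge $h$ for which the following is true in $\KK$. If
$$1\leq k=|X|\leq s,\qquad \tau\leq s,\qquad \min X\geq h(s),\qquad X^h\in\Pi_\tau,$$
then there are sets $R$, with $\min R$ arbitrarily large, such that $|R|\leq k^k$ and $R^g\into\Pi_\tau$.}

\bigskip

{\it Proof}. Work in $\KK$. An interval is $(\tau,k,0)$-{\em good} if it includes some $[x,g(x)]$. It is $(\tau,k,d+1)$-{\em good} if some $P\in\Pi_\tau$ with $1\leq|P|\leq k$ consists of $(\tau,k,d)$-good subintervals of it. This recursion refers only to subintervals, so goodness is definable. An interval that includes a good one is good.

Let $h(x)$ be the least $y\geq x$ such that, for all $\tau,k,d\leq x$:
\begin{itemize}
\item[(i)] if some $(\tau,k,d)$-good interval starts at or after $x$, then $[x,y]$ is $(\tau,k,d)$-good;
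\item[(ii)] if some $(\tau,k,d)$-good interval starts at or after $y$, then there are $(\tau,k,d)$-good intervals starting arbitrarily late.
\end{itemize}
Each of these requirements holds for all large enough $y$, so $h(x)$ exists.

Let $X,k,\tau,s$ be as in the lemma, and abbreviate $(\tau,k,d)$-good to $d$-good. By induction on $d\leq k$, there are $d$-good intervals starting arbitrarily late. This is clear for $d=0$. If it holds for $d<k$, then every interval in $X^h$ is $d$-good by (i). The convex hull of these intervals is $(d+1)$-good and starts at or after $h(s)$, so (ii) applies with $x=s$.

Take a $k$-good interval starting as late as desired. Unravelling the definition gives a tree of intervals with this root and with all leaves at depth $k$. The children of each nonleaf are at most $k$ subintervals of it, and they form a member of $\Pi_\tau$. Choose an interval $[x,g(x)]$ inside each leaf, and let $R$ be the set of these $x$. Then $|R|\leq k^k$.

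Suppose that $Y$ hits $R^g$ and $f$ is a function on $Y$. The {\em colors} of a node $V$ are the elements of the nonempty set $f[Y\cap V]$. If every child of the root has at least $k$ colors, then we can successively pick points of $Y$ with distinct values of $f$, one in each child, and we are done. Otherwise, start from a child with at most $k-1$ colors, and keep moving to a child with strictly fewer colors for as long as possible. A node reached at depth $d$ has at most $k-d$ colors, so we stop at a nonleaf $V$. Each child of $V$ has all the colors of $V$. Hence some fiber of $f$ meets every child of $V$. \qed

\bigskip

For the rest of this section, fix $\MM\pend\KK$ with a ladder $S$, and let $e,W$ be as in Lemma~1.3. For a $\KK$-finite set $Z$, let $Z^+$ be the union of $S$ and all those sets $W(u,\langle X,s\rangle)$ for which
$$u<e,\qquad \varnothing\neq X\subseteq Z,\qquad s\in S,\qquad |W(u,\langle X,s\rangle)|\leq|X|^{|X|}.$$
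In $\KK$, define $Z_0=S$ and $Z_{j+1}=Z_j^+$. Since $|Z^+|$ is bounded by an increasing $\MM$-definable function of $|Z|$, the set $Z_j$ is a ladder for every $j\in M$.

A $\KK$-finite set $Y$ {\em follows} the ladder $Z$ if there is a gauge $g$ such that $Y$ meets $[z,g(z)]$ for all sufficiently large $z\in Z\cap M$. In that case $Y\cap M$ is unbounded in $M$. If $c$ is a sequence, then $c[J]=\{c(i):i\in J\}$.

\bigskip

{\sc Lemma 2.4}: {\em Let $Z$ be a ladder and $n\in M$. Let $C$ be an $\MM$-definable set of increasing sequences of length $n$, let $J\subseteq[0,n)$ be $\MM$-finite, and let $f$ be an $\MM$-finite function on $[0,n)$. Suppose that $c\in C^\KK$ and $c[J]$ follows $Z^+$. Then there are $c'\in C^\KK$ and an $\MM$-finite $J'\subseteq J$ such that $c'[J']$ follows $Z$ and $f$ is constant or one-to-one on $J'$.}

\bigskip

{\it Proof}. Call a pattern {\em bad} if it is not hit by any set $c'[J']$, where $c'\in C$, $J'\subseteq J$, and $f$ is constant or one-to-one on $J'$. This is expressed by a formula $\beta(P,r_0)$ with a parameter $r_0\in M$. For a finite set $\tau$, let
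$$\Pi_\tau=\{P:P\mbox{ is a pattern and }\beta(P,r)\mbox{ for all }r\in\tau\}.$$
Let $g$ witness that $c[J]$ follows $Z^+$, and obtain $h$ from Lemma~2.3. Define $\tau(X,s)=\{r<s:\beta(X^h,r)\}$. Let $t(\langle X,s\rangle)$ be the least $R$, if there is one, such that
\begin{equation}\tag{2.1}
\min R\geq s,\qquad |R|\leq|X|^{|X|},\qquad R^g\into\Pi_{\tau(X,s)},
\end{equation}
and let it be $0$ otherwise. This $t$ is a Skolem term. Let $u<e$ correspond to it as in Lemma~1.3.

Fix $s\in S\cap M$ so large that $s>r_0$, $s\geq|Z|$, and $c[J]$ meets $[z,g(z)]$ whenever $s\leq z\in Z^+\cap M$. By overspill, there is $d>M$ such that $W(u,\langle X,s\rangle)=t(\langle X,s\rangle)$ for all $X\subseteq[0,d]$. Now let
$$X=Z\cap[h(2^s),d].$$
Any $\KK$-finite set that hits $X^h$ follows $Z$, so it suffices to show that $X^h$ is not bad in $\KK$.

Suppose that it is bad, and let $\tau=\tau(X,s)$. Then $r_0\in\tau$, so every member of $\Pi_\tau$ is bad. Also $X^h\in\Pi_\tau$ and $\tau<2^s$. By Lemma~2.3, with $2^s$ in place of $s$, the set $R=t(\langle X,s\rangle)$ satisfies (2.1). It is definable from $\tau$, $|X|$ and $s$, all of which are in $M$, so $R\subseteq M$. Moreover, $R=W(u,\langle X,s\rangle)\subseteq Z^+$. By the choice of $s$, the set $c[J]$ hits $R^g$. Apply $R^g\into\Pi_\tau$ to the function $f\circ c^{-1}$ on $c[J]$. We get $J'\subseteq J$ such that $f$ is constant or one-to-one on $J'$ and $c[J']$ hits a bad pattern. This is a contradiction. \qed

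\bigskip

{\it Proof of Theorem 2.2}. Fix a nonstandard $\nu\in M$, and let $n=|Z_\nu|$. Let $t_0,t_1,\ldots$ list the $\MM$-definable functions on $M$ with bounded range, let $f_0,f_1,\ldots$ list the $\MM$-finite functions on $[0,n)$, and let $p_0<p_1<\cdots$ be cofinal in $M$. We construct decreasing sequences of $\MM$-definable sets $C_k$ and $\MM$-finite sets $J_k$, together with $c_k\in C_k^\KK$ such that $c_k[J_k]$ follows $Z_{\nu-k}$.

Let $C_0$ consist of all increasing sequences of length $n$, let $J_0=[0,n)$, and let $c_0$ enumerate $Z_\nu$. At stage $k$, choose $i_k\in J_k$ with $p_k<c_k(i_k)\in M$. Since $t_k(c_k)\in M$, the set
$$C_{k+1}=\{x\in C_k: x(i_k)=c_k(i_k)\mbox{ and }t_k(x)=t_k(c_k)\}$$
is $\MM$-definable. In $\KK$ it contains $c_k$. Lemma~2.4 gives $c_{k+1}$ and $J_{k+1}$, with $f_k$ constant or one-to-one on $J_{k+1}$.

The $C_k$ are nonempty, and every $t_k$ is constant on one of them. Hence they generate a complete type over $\MM$, and $\MM\pend\MM(c)$ for a realization $c$ of this type. Each $c[J_k]$ is a ladder of this extension, as it contains $c(i_l)$ for all $l\geq k$.

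Let $Y$ be any ladder of $\MM(c)$ and $f$ an $\MM(c)$-finite function on $Y$. For $i<n$, let $\pi(i)$ be the least element of $Y$ that is at least $c(i)$, or $\max Y$ if there is none. The equivalence relation that $f\circ\pi$ induces on $[0,n)$ is $\MM$-finite, so it is induced by some $f_k$. Then $\pi[J_{k+1}]\subseteq Y$ is a ladder on which $f$ is constant or one-to-one. \qed

\section{Proving Theorem~3}

Assume $(*)$ and fix $b\in B\setminus A$. By Lemma~1.2, $b>M$, so $b>A$, and the extension $\MM\pend\KK$ has a ladder. Let $e,W$ be as in Lemma~1.3. Each identity $W(u,x)=t(x)$ of that lemma holds up to some $d\in K\setminus M$ by overspill, and then also up to $d$ in $\NN$. Since $B<d$, we have:
\begin{itemize}
\item[$(\dagger)$] For every Skolem term $t$ there is $u<e$ such that $W(u,x)=t(x)$ for all $x\in B$.
\end{itemize}

\smallskip

{\it Proof of} (1). Work in $\NN$, and consider the sequences $\langle x_j:j<b\rangle$ of numbers below $b^4$. For given $k<l<b$, $r<b$ and $u<e$, the proportion of these sequences that satisfy
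$$x_k=W\big(u,\big\langle r,\langle x_j:j<l,\ j\neq k\rangle\big\rangle\big)$$
is at most $1/b^4$. There are fewer than $b^4$ such equations, so some sequence satisfies none of them. Its terms are in $B$. By $(\dagger)$, no $x_k$ with $k<\omega$ is in the model generated by $A\cup\{x_j:j<\omega,\ j\neq k\}$. Therefore, sending $X\subseteq\omega$ to the model generated by $A\cup\{x_j:j\in X\}$ is an order embedding. \qed

\bigskip

For (2) we use the canonical Hales--Jewett Theorem of Pr\"omel and Voigt \cite{pv}, which was brought to bear on substructure lattices by Schmerl \cite{fin}. Fix $2\leq k<\omega$, and let $\Eq(k)$ be the lattice of equivalence relations on $k$. If $\theta\in\Eq(k)$ and $x\in k^m$ is a word, let $x/\theta$ be the corresponding word of $\theta$-classes. A function $f$ is {\em canonical} on $H\subseteq k^m$ if there is $\theta$ such that, for all $x,y\in H$, $f(x)=f(y)$ iff $x/\theta=y/\theta$. The theorem says that for each $l$ there is $m$ such that every function on $k^m$ is canonical on some $l$-dimensional combinatorial subspace. Its proof is finitary and can be carried out in $\pa$.

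\bigskip

{\it Proof of} (2). Work in $\NN$. Obtain $m$ from $2$ by iterating $b^3$ times the function $l\mapsto m$ of that theorem. Then $m\in B$. By repeated use of the theorem, there are subspaces
$$k^m=H_0\supseteq H_1\supseteq\cdots\supseteq H_b,$$
all of dimension at least $2$, such that for all $j<b$, $u<e$ and $r<b$, the function
$$y\mapsto W\big(u,\big\langle r,\langle H_0,\ldots,H_j\rangle,y\big\rangle\big)$$
is canonical on $H_{j+1}$. Let $\cA'$ be generated by $A\cup\{H_j:j<\omega\}$, and let $x\in H_b$. Then $\cA\prec\cA'\prec\cA'(x)\prec\cB$.

By $(\dagger)$, every $\cA'$-definable function $f$ on $H_0$ is canonical on some $H_j$ with $j<\omega$. Thus $\cA'(f(x))=\cA'(x/\theta)$ for some $\theta$. There are only finitely many $\theta$, so every member of $\Lt(\cA'(x)/\cA')$ has this form.

Clearly, $\theta'\subseteq\theta$ implies $x/\theta\in\cA'(x/\theta')$. Conversely, suppose that $x/\theta=f(x/\theta')$ with $f$ definable in $\cA'$. The characteristic function of $\{y:y/\theta=f(y/\theta')\}$ is canonical on some $H_j$. A nonconstant canonical function on $H_j$ takes at least four values, so the equation holds throughout $H_j$. Hence $\theta'\subseteq\theta$.

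Thus the dual of $\Eq(k)$ is isomorphic to an interval of $\Lt(\cB/\cA)$. By the theorem of Pudl\'ak and T\r{u}ma \cite{pt}, the dual of any finite lattice embeds into $\Eq(k)$ for some $k<\omega$. \qed

\bigskip

{\it Proof of Corollary 4}. Since $x\leq\rho(y\wedge z)\leq z$, we have
$$y\wedge z\ \pcf\ x\vee(y\wedge z)\ \prec\ (x\vee y)\wedge z\ \pend\ x\vee y.$$
These four models satisfy $(*)$ with $\KK=y$. By Theorem~3, the middle two are equal. \qed

\bigskip

{\it Proof of Corollary 5}. Elements of different components are complements of each other. Let $\cB=\rho(\MM)$, so that $\MM\neq\cB\neq\NN$, and let $\cE$ be the largest rank other than $\NN$. Take $\KK$ outside the component of $\cB$. If $\MM\prec\cA\prec\cB$ and $\cA\neq\MM$, then Corollary~4 gives
$$\cE=(\cA\vee\KK)\wedge\cE=\cA\vee(\KK\wedge\cE)=\cA.$$
Hence $\cB=\cE$ is an atom, and the members of the lattice other than $\MM$ and $\cB$ are exactly those cofinal in $\NN$. By the Blass Condition there is a least such member $\KK_0$. It lies in the component of $\KK$, and so would any $\KK_1$ strictly between $\KK_0$ and $\NN$. But then $\KK_0,\KK_1,\cB$ would violate the Gaifman Condition. So the lattice is $\{\MM,\cB,\KK_0,\NN\}$. \qed

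\section{Proving Theorem~6}

We first determine when a given model of $\pas$ has a mixed extension with lattice $\pent$. We then construct expansions that meet the criterion.

\subsection{A criterion for models of $\pas$} Selectivity concerns only finite sets, so it is unaffected by expansions. The next property does depend on the language.

\bigskip

{\sc Definition 4.1}: An extension $\MM^*\pend\KK^*$ is {\bf predictable} if, for every ladder $Y$ and every $\KK$-finite function $f$ on $Y$ with $f[Y\cap M]\subseteq M$, there is an $\MM^*$-definable function $g$ such that $\{y\in Y:f(y)=g(y)\}$ is a ladder.

\bigskip

{\sc Theorem 4.2}: {\em A countable $\MM^*$ has a mixed extension $\NN^*$ with $\Lt(\NN^*/\MM^*)\cong\pent$ iff it has an elementary end extension that is both selective and predictable.}

\bigskip

{\it Proof of necessity}. Let $\cA^*,\cB^*,\KK^*$ correspond to $a,b,c\in\pent$. By \cite[Prop.~1.5]{pent}, which as remarked there is valid for $\pas$, a mixed realization of $\pent$ has $\rho(0)=a$ and $\rho(b)=b$. So $(*)$ holds, and by Lemma~1.2 the extension $\MM^*\pend\KK^*$ has a ladder. We show that it is selective and predictable.

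First, any $x\in N$ that lies below all of $K\setminus M$ is in $B$. Indeed, if $g$ is $\MM^*$-definable and $d\in K\setminus M$, then overspill gives $d'\in K\setminus M$ such that $g$ maps $[0,d']$ into $[0,d)$. Thus $g(x)<d$. So $\MM^*(x)$ does not include $\KK^*$, and therefore it is included in $\cB^*$.

Let $Y$ be a ladder and $f$ a $\KK$-finite function on $Y$. Take $b\in B\setminus A$. In $\NN^*$, let $y$ be the largest element of $Y$ with $y\leq b$. Since $b>M$, also $y>M$. Hence $y\in B\setminus A$ and $\MM^*(y)=\cB^*$. As in Lemma~1.2, every $\KK$-finite subset of $Y$ that contains $y$ in $\NN^*$ is a ladder.

Now $\NN^*$ is a minimal extension of $\KK^*$, so either $f(y)\in K$ or $y=h(f(y))$ for some $\KK^*$-definable $h$. In the first case, $f$ is constant on the ladder $\{z\in Y:f(z)=f(y)\}$. In the second, $f$ is one-to-one on the ladder $\{z\in Y:h(f(z))=z\}$.

Finally, suppose that $f[Y\cap M]\subseteq M$. By overspill as above, $f(y)$ lies below all of $K\setminus M$. So $f(y)\in B$, and $f(y)=g(y)$ for some $\MM^*$-definable $g$. Then $f$ and $g$ agree on a ladder. \qed

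\bigskip

For the converse, let $\MM^*\pend\KK^*$ be selective and predictable. Let $q$ be the increasing enumeration of a ladder, let $n\in M$ be its length, and let $I=\{i<n:q(i)\in M\}$. Call an $\MM$-finite $J\subseteq[0,n)$ {\em large} if $q[J]$ is a ladder, or equivalently, if $J\cap I$ is cofinal in $I$.

\bigskip

{\sc Lemma 4.3}: {\em If $J$ is large and $F$ is a $\KK$-finite function on $[0,n)$, then there is a large $J'\subseteq J$ for which one of the following holds:
\begin{itemize}
\item[(a)] $F[J']$ is bounded by an element of $M$;
\item[(b)] $F[J']\cap M=\varnothing$;
\item[(c)] there are $\MM^*$-definable functions $g,g'$ such that $F(i)=g(q(i))$ and $q(i)=g'(F(i))$ for all $i\in J'$.
\end{itemize}}

\bigskip

{\it Proof}. Suppose that no large subset of $J$ satisfies (a) or (b). Let $V_i$ be the closed interval whose endpoints are $q(i)$ and $F(i)$, in either order. If $p\in M$ and $d\in K\setminus M$, then neither $\{i\in J:F(i)\leq p\}$ nor $\{i\in J:F(i)\geq d\}$ is large. Hence $V_i\subseteq(p,d)$ for some $i\in J$.

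In $\KK$, choose $i_0,i_1,\ldots\in J$ for as long as possible, each time taking an interval with least right endpoint among those lying wholly to the right of all intervals already chosen. By the previous paragraph, $V_{i_0}\subseteq M$; and if $V_{i_j}\subseteq M$, then $i_{j+1}$ is defined and $V_{i_{j+1}}\subseteq M$. So there is no last chosen interval within $M$. It follows that the chosen intervals within $M$ are unbounded in $M$, and that the others are disjoint from $M$.

Let $J_1$ be the set of chosen indices. Then $J_1$ is large, $F$ is one-to-one on it, and for $i\in J_1$ we have $q(i)\in M$ iff $F(i)\in M$. As the intervals are disjoint, an $\MM$-finite $J_2\subseteq J_1$ is large iff $F[J_2]$ is a ladder. Predictability, applied to $F\circ q^{-1}$ on $q[J_1]$, gives $g$ and a large $J_2\subseteq J_1$ on which $F=g\circ q$. Applied to $q\circ F^{-1}$ on $F[J_2]$, it gives $g'$ and a large $J'\subseteq J_2$ satisfying (c). \qed

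\bigskip

{\it Proof of sufficiency in Theorem 4.2}. Let $t_0,t_1,\ldots$ list the $\MM^*$-definable functions from $M\times[0,n)$ into $M$, where $t_0(x,i)$ is the $i$-th term of the sequence $x$. Let $f_0,f_1,\ldots$ list the $\MM$-finite functions on $[0,n)$. We construct decreasing sequences of $\MM^*$-definable sets $C_k$ and of large sets $J_k$, together with $c_k\in C_k^{\KK^*}$. We begin with $C_0=M$, $J_0=[0,n)$ and $c_0=q$. Writing $F_k(i)=t_k(c_k,i)$, we require:
\begin{itemize}
\item[(R1)] if $j\leq k$, $i<n$ and $y\in M$, then $t_j(c_{k+1},i)=y$ iff $t_j(c_k,i)=y$;
\item[(R2)] $f_k$ is constant or one-to-one on $J_{k+1}$, and $F_k$ satisfies one of (a), (b), (c) on $J_{k+1}$;
\item[(R3)] in case (b), the sets $T_k(x)=\{t_k(x,i):i\in J_{k+1}\}$, for $x\in C_{k+1}$, are pairwise disjoint.
\end{itemize}

Selectivity and Lemma~4.3 provide $J_{k+1}$ as in (R2). In cases (a) and (c), let $C_{k+1}=C_k$ and $c_{k+1}=c_k$. In case (b), we thin $C_k$ in the manner of Schmerl's construction of minimal end extensions with prescribed coded sets \cite[Lemma~4.3]{min}. Let
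$$\delta(x,p)=\big\langle\min(t_j(x,i),p):j\leq k,\ i<n\big\rangle.$$
In $\MM^*$, go through all pairs $\langle p,v\rangle$ in order. At $\langle p,v\rangle$, select the least $x\in C_k$, if there is one, such that $\delta(x,p)=v$ and $T_k(x)$ is disjoint from $T_k(x')$ for every previously selected $x'$. Let $C_{k+1}$ be the set of selected elements. Then (R3) holds.

If $p\in M$, then $v=\delta(c_k,p)\in M$. The set to be avoided at step $\langle p,v\rangle$ is $\MM$-finite, so $T_k(c_k)$ avoids it by (b). By elementarity, an element is selected at this step. Thus
$$\KK^*\models\exists x\in C_{k+1}\,[\delta(x,p)=\delta(c_k,p)]$$
for all $p\in M$, and hence for some $p>M$. Let $c_{k+1}$ be a witness for such a $p$. Then (R1) holds, and the construction is complete.

By (R1) for characteristic functions, each formula over $\MM^*$ has an eventually constant truth value on $c_0,c_1,\ldots$. Let $c$ realize the resulting complete type over $\MM^*$. Then $c$ belongs to every $C_k$, and
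\begin{equation}\tag{4.1}
t_k(c,i)=y\iff F_k(i)=y\qquad(i<n,\ y\in M).
\end{equation}
Every element of $\MM^*(c)$ has the form $t_k(c,0)$. If it is at most $p\in M$, then so is $t_k(c_l,0)$ for some $l\geq k$, and then $t_k(c,0)\in M$ by (R1) and (4.1). Therefore $\MM^*\pend\MM^*(c)$. Also $c\notin M$, since $c$ agrees with $q$ on $I$.

Every function on $[0,n)$ that is definable in $\MM^*(c)$ induces the same equivalence relation as some $f_k$, so it is constant or one-to-one on $J_{k+1}$. The $J_k$ are infinite, so they generate a complete type over $\MM^*(c)$ that is not realized in $\MM^*(c)$. Let $a$ realize this type, and let
$$\NN^*=\MM^*(c,a),\qquad b=t_0(c,a).$$
By what was just said, $\MM^*(a)$ is a minimal extension of $\MM^*$, and $\NN^*$ is a minimal extension of $\MM^*(c)$. Since every $J_k$ is large:
\begin{itemize}
\item[(4.2)] If a formula over $\MM^*(c)$ holds of all sufficiently large $i\in J_k\cap I$, for some $k$, then it holds of $a$.
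\end{itemize}
We have $t_0(c,i)=q(i)\in M$ for $i\in I$. So (4.2) shows that $b>M$, and that $g(a,b)<d$ whenever $g$ is $\MM^*$-definable and $d$ is an element of $\MM^*(c)$ outside $M$. Consequently,
\begin{equation}\tag{4.3}
\MM^*(a,b)\wedge\MM^*(c)=\MM^*.
\end{equation}

Now consider any element $z=t_k(c,a)$ of $N$, and the case that occurred at stage $k$.
\begin{itemize}
\item[(a)] The restriction of $F_k$ to $J_{k+1}$ is $\MM$-finite, and by (4.1) $z$ is its value at $a$. So $\MM^*(z)$ is $\MM^*$ or $\MM^*(a)$.
\item[(b)] By (R3), $c$ is the only $x\in C_{k+1}$ with $z\in T_k(x)$. So $\MM^*(z)$ is $\MM^*(c)$ or $\NN^*$.
\item[(c)] For $i\in J_{k+1}\cap I$, both $q(i)$ and $F_k(i)$ are in $M$. By (4.1) and (4.2), $z=g(b)$ and $b=g'(z)$. So $\MM^*(z)=\MM^*(b)$.
\end{itemize}
Hence the only members of $\Lt(\NN^*/\MM^*)$ are $\MM^*$, $\MM^*(a)$, $\MM^*(b)$, $\MM^*(c)$ and $\NN^*$. Since $a<n$, the model $\MM^*(a)$ is a cofinal extension of $\MM^*$, so it does not contain $b$. The model $\MM^*(a,b)$ contains $b$ but, by (4.3), not $c$, so it is $\MM^*(b)$. Together with (4.3), this shows that the five models form a pentagon. The extension is mixed because $a\notin M$, $a<n$ and $b>M$. \qed

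\subsection{Generic expansions} We use Cohen forcing over models of arithmetic (see \cite[Chap.~6]{ks}). Conditions are the internally finite binary strings, and $|\sigma|$ is the length of $\sigma$. A subset of a model is {\em generic} if its characteristic function extends a member of every definable dense set of conditions. The following standard facts will be needed. Over a countable model, every condition extends to a generic. Adjoining a generic preserves induction. Forcing of a given formula is definable, by the same definition in all models. A sentence is true in the expansion iff it is forced by an initial segment of the generic.

\bigskip

{\sc Lemma 4.4}: {\em Let $\MM'\pend\KK'$ be countable models of full induction in the language of $\pa$ with finitely many additional predicates, having universes $M$ and $K$. Let $Y$ be a ladder and $f$ a $\KK'$-finite function on $Y$ with $f[Y\cap M]\subseteq M$. Then there is $G\subseteq K$ such that $(\KK',G)$ satisfies full induction, $(\MM',G\cap M)\prec(\KK',G)$, and
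$$\min\{z\in G:z\geq y\}=y+f(y)$$
for unboundedly many $y\in Y\cap M$.}

\bigskip

{\it Proof}. In $\KK'$, let $y_0=\min Y$, and let $y_{j+1}$ be the least element of $Y$ above $y_j+f(y_j)$, for as long as there is one. This gives $y_0<\cdots<y_l$ with $l\in M$. The set $I=\{j:y_j\in M\}$ contains $0$ and is closed under successor. So the $y_j$ with $j\in I$ are unbounded in $M$, and $y_l>M$.

Let $g$ be a nondecreasing $\MM'$-definable function with $g(x)\geq x$. There are arbitrarily large $j\in I$ such that
\begin{equation}\tag{4.4}
y_{j+1}>g(y_j).
\end{equation}
For, if (4.4) failed throughout $I$ from $j_0$ on, then $g^{(l)}(y_{j_0})\in M$ would bound the $y_j$ with $j\in I$. The maximum of two such functions is another one. Hence there is one parity such that, for every such $g$, (4.4) holds for arbitrarily large $j\in I$ of that parity. Call the indices of this parity {\em free}.

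Let $e,W$ be as in Lemma~1.3 for $\MM'\pend\KK'$. In $\KK'$, we define strings $\sigma_0\subseteq\sigma_1\subseteq\cdots\subseteq\sigma_l$ with $|\sigma_j|=y_j$, where $\sigma_0$ consists of zeros. If $j$ is not free, then $\sigma_{j+1}$ has exactly one new $1$, at position $y_j+f(y_j)$.

If $j$ is free, start with $\tau_0=\sigma_j$. Given $\tau_k$, call $v<e$ {\em available} if it has not yet been used for this $j$ and $W(v,\tau_k)$ is a string that extends $\tau_k$ and has length at most $y_{j+1}$. Among the available $v$ for which this string is shortest, use the least, and let $\tau_{k+1}=W(v,\tau_k)$. After at most $e$ steps nothing is available. Pad the last string with zeros to get $\sigma_{j+1}$.

Let $G$ be a generic over $\KK'$ that extends $\sigma_l$. The equation in the lemma holds at $y_j$ for all nonfree $j\in I$. It remains to show that $G\cap M$ is generic over $\MM'$. Elementarity then follows, since a sentence true in $(\MM',G\cap M)$ is forced by an initial segment of $G$ in $\MM'$, and hence also in $\KK'$.

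Let $D$ be an $\MM'$-definable dense set. Write $D=D_r$, where the family $\langle D_s:s\in M\rangle$ is definable without parameters. Let $t(\sigma)$ be the least extension of $\sigma$ that extends a member of each dense $D_s$ with $s\leq|\sigma|$. Let $u<e$ correspond to the Skolem term $t$, and let
$$g(x)=\max\{|t(\sigma)|:|\sigma|\leq x\}.$$
Choose a free $j\in I$ with $y_j\geq r$ and $y_{j+1}>g^{(e)}(y_j)$, and consider the procedure at $j$.

We show by induction on $k$ that, as long as $u$ has not been used, $|\tau_k|\leq g^{(k)}(y_j)$. Suppose that this holds for $k$ and that $u$ is still unused, so that $k<e$. Then $\tau_k\in M$. So $W(u,\tau_k)=t(\tau_k)$, which has length at most $g^{(k+1)}(y_j)<y_{j+1}$. Thus $u$ is available, and the string $\tau_{k+1}$ that is actually chosen has length at most $g^{(k+1)}(y_j)$.

This also shows that the procedure cannot stop before $u$ is used. When $u$ is used, $\tau_{k+1}=t(\tau_k)$ belongs to $M$ and extends a member of $D$. \qed

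\bigskip

{\it Proof of Theorem 6}. $(1)\Longrightarrow(2)$: By Theorem~4.2, some $\KK^*\succ_{\sf end}\MM^*$ has a ladder. Then $\MM$ is not semiregular in $\KK$.

$(2)\Longrightarrow(1)$: By Theorem~2.2, $\MM$ has a countable selective extension $\KK$. List as $(Y_k,f_k)$, $k<\omega$, all pairs consisting of a ladder $Y$ and a $\KK$-finite function on $Y$ that maps $Y\cap M$ into $M$. Having interpreted $U_0,\ldots,U_{k-1}$, apply Lemma~4.4 to $(Y_k,f_k)$, and interpret $U_k$ as $G$ in $\KK$ and as $G\cap M$ in $\MM$. This produces models $\MM^*\pend\KK^*$ of $\pas$. The extension is still selective. It is predictable because $f_k$ agrees on a ladder with the definable function $y\mapsto\min\{z\in U_k:z\geq y\}-y$. Theorem~4.2 now gives $\NN^*$. \qed

\bigskip

Finally, we show that the cardinality bound in Corollary~4 cannot be improved. Take countable $\MM^*\pmix\NN^*$ with lattice $\pent$, and let $\cA^*,\cB^*,\KK^*$ be the intermediate models as above. Their reducts still satisfy $(*)$, because every element of $N$ is the value of a $\KK$-finite function at an element of $A$. Thus the identity of Corollary~4 fails in $\Lt(\NN/\MM)$ for $x=\cA$, $y=\KK$ and $z=\cB$. By Theorem~3 and the countability of $\NN$, this lattice has exactly $2^{\aleph_0}$ elements.

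\end{document}
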